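\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Continuum limit of the dynamics of two topologically entangled
chains with rigid constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The probability function of two entangled rings of rigid rods is
constructed in the continuum limit. Each ring is proved to converge to a
Rouse ring, and the Chern--Simons coupling between the rings converges
without renormalization. The autocorrelation function of the Gauss linking
number is found in closed form and diverges as $t^{-1/4}$ at short times.
The constraint on the time average of the linking number, used in earlier
work, is then replaced by conservation at every instant. This condition is
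equivalent to the absence of contacts and also has a continuum limit, with
positive weight in every topological sector.
\end{abstract}

\section{Introduction}
This report concerns two closed chains of rigid rods which move in a viscous
medium while their Gauss linking number is constrained. The static problem
has a long history, and the second moment of the linking number has been
studied both by geometrical \cite{CB,Dup} and by field theoretical methods
\cite{FKL}. In dynamics, Ferrari, Paturej and Vilgis \cite{FPV} expressed
the probability function of the two chains by coupling their generalized
nonlinear sigma model (GNLSM) \cite{FPV0} to Chern--Simons fields. The
construction was developed further in Refs.~\cite{FPV2,FPPV}. In these works
the continuum limit is formal, explicit calculations are limited to one chain
in a semiclassical approximation, and only the time average of the linking
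number is fixed. We know of no later work which removes these restrictions.

Here they are removed for rings started in equilibrium and observed on the
scale of their relaxation time. Theorem~\ref{rouse} identifies the limit of
one rigid ring in any dimension. Theorem~\ref{cs} constructs the two-chain
probability function, with an arbitrary time dependent coupling.
Theorem~\ref{corr} computes the two-point function of the linking number
exactly. Theorem~\ref{strict} treats a linking number which is conserved at
all times. Finally, we comment on the chain with a fixed angle to an axis.

The Rouse behavior \cite{Rouse} of the slow modes of a rigid chain has long
been expected, see for instance Ref.~\cite{FK}, but we know of no proof of
convergence. Ours follows the philosophy of Varadhan's nongradient method
\cite{KL}, using an explicit vector field and the martingales of Lyons and
Zheng \cite{LZ}. Integration of the squared linking number over relative
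translations comes from Refs.~\cite{CB,Dup}. Martingale bounds on transverse
currents were used for Brownian filaments in Ref.~\cite{FG}, and smoothing by
averaging along an irregular path is the subject of Ref.~\cite{CG}. The
limiting ring is Funaki's random string \cite{Fun}, whose hitting properties
were studied by Mueller and Tribe \cite{MT}.

\section{A model of a ring with rigid constraints}
The GNLSM is the path integral
\begin{equation}
\Psi=\int{\cal D}\mathbf R\,
e^{-c\int dt\int_0^Lds\,\dot{\mathbf R}^2}\,
\delta(|\partial_s\mathbf R|^2-1),
\label{gnlsm}
\end{equation}
obtained formally from $N$ beads joined by rods of length $a=L/N$ in $D\ge2$
dimensions. We take as units of length and time
\begin{equation}
\ell=a\sqrt{N/D},\qquad t_0=2cL\ell^2 .
\label{units}
\end{equation}
A ring is then a sequence $x=(x_j)_{j\in\mathbb Z_N}$ with
\[
x_{j+1}-x_j=bu_j,\qquad |u_j|=1,\qquad b=\sqrt{D/N}.
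\]
Its action is $\frac12\int_0^T\|\dot x\|^2dt$, where the scalar product is
$\langle v,v'\rangle=N^{-1}\sum_jv_j\cdot v_j'$. Throughout, $N$ is odd and
sufficiently large, and $C$ denotes constants independent of $N$.

An odd ring is never collinear, so the conformations form a smooth manifold.
It is the orthogonal product of the space of centers of mass $z$ and a
compact manifold of shapes $y=x-z$. The $\delta$-functions give the shapes
the probability measure
\[
\nu_N\propto\delta\Big(\sum_ju_j\Big)\prod_jdu_j .
\]
A formal expression like (\ref{gnlsm}) does not specify a time slicing. We
define it by the standard Brownian dynamics of a freely jointed chain
\cite{Hinch}, namely the reversible diffusion with generator
\begin{equation}
{\cal L}=\tfrac12\dv\nabla .
\label{gen}
\end{equation}
The gradient refers to the metric induced by $\|\cdot\|$, and the divergence
to the measure $dz\,d\nu_N$. The martingale part of $dx$ is $P\,dW$, where
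$P$ projects on the tangent space and $W$ is a standard Brownian motion for
$\langle\cdot,\cdot\rangle$. The center $z(t)$ is a standard Brownian motion
independent of the shape. The initial shape has law $\nu_N$, and the initial
center has a law which does not depend on $N$. We write $X^N(t,s)$,
$s\in\mathbb R/\mathbb Z$, for the linear interpolation of
$X^N(t,j/N)=x_j(t)$.

The Rouse ring is the Gaussian process
\begin{equation}
\partial_tX=\tfrac12\partial_s^2X+\text{space-time white noise},
\qquad s\in\mathbb R/\mathbb Z,
\label{she}
\end{equation}
whose initial shape is a standard Brownian loop minus its center of mass.
This law of the shape is stationary.

\begin{lemma}\label{static}
Under $\nu_N$, any $n\le3N/4$ rods have a joint density bounded by $C$ with
respect to independent uniform directions. For $q\ge2$,
\begin{equation}
\E|x_i-x_j|^q\le C_q(|i-j|/N)^{q/2},
\label{mom}
\end{equation}
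and the shape converges in law to that of a Brownian loop.
\end{lemma}

\begin{proof}
Let $\rho_n$ be the density of a sum of $n$ independent directions. The
characteristic function of one direction is $O(|k|^{-(D-1)/2})$, so a power
of it is integrable. By the local limit theorem \cite{BR},
$n^{D/2}\rho_n(\sqrt n\,\cdot)$ converges uniformly to a Gaussian density.
The joint density in the statement is $\rho_{N-n}(-\sum u_j)/\rho_N(0)$ and
is therefore bounded. Applied to the shorter arc between $i$ and $j$, this
gives (\ref{mom}) and hence tightness. The joint density of the increments
over a partition into arcs is a product of $\rho$'s divided by $\rho_N(0)$.
After rescaling it converges to that of a Brownian bridge.
\end{proof}

For $1\le p<N/2$, let $f_j$ be $\sqrt2\cos(2\pi pj/N)$ or
$\sqrt2\sin(2\pi pj/N)$ times a coordinate vector. These vectors $f$ are
orthonormal. Put $F=\langle f,x\rangle$ and $\lambda=4N^2\sin^2(\pi p/N)$,
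and define the Ornstein--Uhlenbeck process
\[
dZ=-\tfrac12\lambda Z\,dt+\langle f,dW\rangle,\qquad Z(0)=F(0).
\]

\begin{theorem}\label{rouse}
For every mode,
\begin{equation}
\E\sup_{t\le T}|F(t)-Z(t)|^2\le C_T\,p^2/N .
\label{rate}
\end{equation}
Moreover, $X^N\to X$ in law for the uniform norm on
$[0,T]\times\mathbb R/\mathbb Z$.
\end{theorem}

\begin{proof}
We look for a tangent vector field $v$ which is close to $f$ and whose
divergence is close to $-\lambda F$. Set $g_j=f_{j+1}-f_j$, so that
$\sum_jg_j=0$ and $\gamma=\max|g_j|\le Cp/N$. Introduce
\[
\Pi_j=\frac D{D-1}(1-u_ju_j^{\top}),\qquad
A=\frac1N\sum_j\Pi_j,\qquad
h=-\frac1NA^{-1}\sum_j(\Pi_j-1)g_j .
\]
For a uniform direction, $\Pi_j$ has mean $1$. Let $\omega(A)\in[0,1]$ be a
smooth cutoff, equal to $1$ for $|A-1|\le\frac14$ and to $0$ for
$|A-1|\ge\frac12$. Lemma~\ref{static} and Hoeffding's inequality, applied to
each half of the ring, give $\Prob(\omega\ne1)\le Ce^{-N/C}$. The vectors
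\[
w_j=\omega\,\Pi_j(g_j+h)
\]
satisfy $u_j\cdot w_j=0$ and $\sum_jw_j=0$. Thus $v_{j+1}-v_j=w_j$ and
$\sum_jv_j=0$ define a smooth tangent field.

To compare $v$ with $f$, write
\[
w_j-g_j=\omega(\Pi_j-1)g_j+\omega\Pi_jh-(1-\omega)g_j .
\]
By Lemma~\ref{static}, again used on each half, every partial sum of the
$(\Pi_j-1)g_j$ has second moment at most $CN\gamma^2$. The same bound follows
for $N\omega h$, and so for every partial sum of the $w_j-g_j$. Since
$\sum_j(v_j-f_j)=0$ and $Pv=v$,
\begin{equation}
\E\|f-Pf\|^2+\E\|Pf-v\|^2=\E\|f-v\|^2\le Cp^2/N .
\label{close}
\end{equation}

The field $\dot u_j=w_j/b$ is defined on the whole product of spheres and
conserves $\sum_ju_j$. Its divergence with respect to $\nu_N$ may therefore
be computed on that product. For a constant vector $e$, the spherical
divergence of $\Pi_je$ is $-D\,e\cdot u_j$. On the support of $\omega$ we have
$h=O(\gamma)$, and the derivatives of $\omega$ and $h$ with respect to $u_j$
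are $O(1/N)$ and $O(\gamma/N)$. Hence
\[
\dv v=-\frac{D\omega}b\sum_j(g_j+h)\cdot u_j+O(\gamma/b)
=-\omega\lambda F+O(p/\sqrt N).
\]
Here we used $\sum_ju_j=0$ and the summation by parts
$\sum_jg_j\cdot u_j=\lambda F/(Nb)$. Since $\nabla F=Pf$ and
$|\lambda F|\le CN^{5/2}$, we arrive at
\begin{equation}
{\cal L}F=-\tfrac12\lambda F+\tfrac12\dv(Pf-v)+\Delta,
\qquad \E\Delta^2\le Cp^2/N .
\label{drift}
\end{equation}

For a smooth function $G$ of the shape, let $M$ and $\hat M$ be its It\^o
martingales along the process and along the time reversal on $[0,T]$. Both
brackets grow at the rate $\|\nabla G\|^2$. Adding and subtracting the two
It\^o formulas gives
\begin{equation}
\begin{split}
-2\int_0^t{\cal L}G\,dt'&=M_t+(\hat M_T-\hat M_{T-t}),\\
2[G(t)-G(0)]&=M_t-(\hat M_T-\hat M_{T-t}).
\end{split}
\label{lz}
\end{equation}
Solve ${\cal L}G=\frac12\dv(Pf-v)$ on the compact manifold of shapes.
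Integration by parts gives $\E\|\nabla G\|^2\le\E\|Pf-v\|^2$. The martingale
part of $F-Z$ is $\int\langle Pf-f,dW\rangle$. Thus
Eqs.~(\ref{close})--(\ref{lz}) and Doob's inequality yield
\[
(F-Z)(t)=-\frac\lambda2\int_0^t(F-Z)\,dt'+{\cal R}(t),\qquad
\E\sup_{t\le T}{\cal R}^2\le C_Tp^2/N .
\]
The solution of this linear equation satisfies
$\sup|F-Z|\le2\sup|{\cal R}|$, which proves (\ref{rate}).

It remains to check tightness. Given $0<\epsilon\le1$, let $G$ be the average
of one component of $y$ over $n=\lceil N\sqrt\epsilon\,\rceil$ consecutive
beads. Then $\|\nabla G\|^2\le N/n\le\epsilon^{-1/2}$. By (\ref{lz}) and the
Burkholder inequality, the increment of $G$ over a time $\epsilon$ is
$O(\epsilon^{1/4})$ in every $L^q$. By (\ref{mom}), each of these beads
differs from their average by $O(\sqrt{(n-1)/N})=O(\epsilon^{1/4})$ in $L^q$.
It follows that
\begin{equation}
\E|X^N(t,s)-X^N(t',s')|^q\le C_{q,T}\big(|t-t'|^{1/4}+|s-s'|^{1/2}\big)^q ,
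\label{holder}
\end{equation}
and Kolmogorov's criterion applies. Since $\lambda\to4\pi^2p^2$,
Eq.~(\ref{rate}) and Lemma~\ref{static} show that the modes of any limit
have the same joint law as those of (\ref{she}).
\end{proof}

\section{The probability function of two entangled rings}
We now put $D=3$ and consider two rings $X^N=(X_1^N,X_2^N)$ with independent
shapes and noises. The initial centers are independent of the shapes, and
the separation $z=z_1(0)-z_2(0)$ has a density bounded by a constant $n_0$.
Let
\[
\chi^N(t)=\frac1{4\pi}\oint\!\!\oint(dX_1^N\times dX_2^N)\cdot
\frac{X_1^N-X_2^N}{|X_1^N-X_2^N|^3},\qquad
I^N=\int_0^T\mu(t)\chi^N(t)\,dt,
\]
where $\mu\in L^2(0,T)$ is real. For a bounded continuous functional
${\cal O}$ of the histories, for instance of their initial and final
conformations, put
\begin{equation}
\Psi_N[{\cal O},\mu]=\E\big[{\cal O}(X^N)\,e^{iI^N}\big].
\label{psi}
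\end{equation}
For constant $\mu$ this is the probability function of Ref.~\cite{FPV} after
the Gaussian integration over the Chern--Simons fields \cite{FPPV}, up to the
normalization of $\mu$. In that case $\mu T$ is conjugate to the average
$\bar m_N=T^{-1}\int_0^T\chi^Ndt$.

Rouse rings have no tangent vectors and may intersect, so the Gauss integral
cannot be applied to them directly. Let $\chi^{\infty,K}(t)$ be the linking
number of the inscribed polygons with vertices $X_\alpha(t,i/K)$, where
$0\le i<K$ and $\alpha=1,2$. For $2\le K\le N$ define $\chi^{N,K}$ in the same
way, using the beads $\lfloor iN/K\rfloor$. Their integrals against $\mu$ are
denoted by $I^{\infty,K}$ and $I^{N,K}$.

\begin{theorem}\label{cs}
With an absolute constant $C$,
\begin{equation}
\E|I^N-I^{N,K}|^2\le Cn_0\|\mu\|_{L^2}^2\,K^{-1/2}.
\label{uv}
\end{equation}
The limit $I=\lim_KI^{\infty,K}$ exists in $L^2$, with the same error bound,
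and $(X^N,I^N)\to(X,I)$ in law. In particular,
\begin{equation}
\lim_{N\to\infty}\Psi_N[{\cal O},\mu]=\E\big[{\cal O}(X)\,e^{iI}\big].
\label{limit}
\end{equation}
\end{theorem}

The average in (\ref{limit}) is over a Gaussian process, with no rigid
constraints left. The proof uses the currents
$\mathbf j(k)=\oint e^{ik\cdot y}dy$ of a shape and $\mathbf j^K(k)$ of its
inscribed polygon.

\begin{lemma}\label{current}
$\E|\mathbf j-\mathbf j^K|^2\le C\min(1,k^2/K)$. Consequently
$\E|\mathbf j|^2+\E|\mathbf j^K|^2\le C$.
\end{lemma}

\begin{proof}
Let $\phi_j$ be the mean of $e^{ik\cdot y}$ on rod $j$, and $\phi_j'$ its mean
on the chord which replaces the arc containing that rod. An arc and its
reversed chord form a closed curve, whose current is orthogonal to $k$. So
each arc contributes
\[
b\sum_ju_j^\perp(\phi_j-\phi_j')
\]
to $\mathbf j-\mathbf j^K$, where $u_j^\perp$ is the part of $u_j$ orthogonal
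to $k$.

Divide the arcs into the first $\lfloor K/2\rfloor$ and the rest. Each group
has at most $3N/4$ rods, which by Lemma~\ref{static} may be treated as
independent at the cost of a constant. Apart from a common phase, the
$\phi_j,\phi_j'$ of a group depend only on its variables $k\cdot u_j$. Given
these, the $u_j^\perp$ are independent and centered. The second moment of the
contribution of the group is thus at most $b^2\sum_j\E|\phi_j-\phi_j'|^2$.

Now $|\phi_j-\phi_j'|$ is bounded both by $2$ and by the oscillation of
$k\cdot y$ on the arc. An arc has at most $2N/K$ rods, so by Doob's
inequality this oscillation has second moment at most $Ck^2/K$. This proves
the first claim. The second follows because $\mathbf j^K=0$ for $K=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cs}]
For given shapes, the linking number is a bounded and compactly supported
function of the separation of the centers. The Fourier transform of
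$r/(4\pi|r|^3)$ is $-ik/k^2$, so this function has the transform
\begin{equation}
-i\,k\cdot(\mathbf j_1\times\bar{\mathbf j}_2)/k^2 .
\label{ft}
\end{equation}
Let $\Phi_t$ be the difference between the functions belonging to the rings
and to the inscribed polygons at time $t$. Lemma~\ref{current} and
independence give
\[
\E|\hat\Phi_t(k)|^2\le Ck^{-2}\min(1,k^2/K).
\]
The separation at time $t$ is $z+\beta_t$, where $\beta$ is independent of the
shapes and $\E e^{ik\cdot(\beta_t-\beta_{t'})}=e^{-k^2|t-t'|}$. By
Plancherel's theorem and the inequalities of Schwarz and Young,
\begin{align*}
\E|I^N-I^{N,K}|^2
&\le n_0\int d^3z\,\E\Big|\int_0^T\mu(t)\Phi_t(z+\beta_t)\,dt\Big|^2\\
&=n_0\int\frac{d^3k}{(2\pi)^3}\iint dt\,dt'\,\mu(t)\mu(t')\,
e^{-k^2|t-t'|}\,\E\big[\hat\Phi_t\overline{\hat\Phi_{t'}}\big]\\
&\le Cn_0\|\mu\|_{L^2}^2\int\frac{d^3k}{k^4}\min(1,k^2/K).
\end{align*}
The last integral equals $8\pi K^{-1/2}$, which proves (\ref{uv}).

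By Theorem~\ref{rouse} and Skorokhod's representation, we may suppose that
$X^N\to X$ uniformly, almost surely. Fix $K$. For given shapes, the
separations at which the limiting polygons touch form a finite union of
parallelograms, of zero volume. So for each $t$ these polygons are almost
surely disjoint, and $\chi^{N,K}(t)\to\chi^{\infty,K}(t)$. Since
$|\chi^{N,K}|\le K^2$, we obtain $I^{N,K}\to I^{\infty,K}$ in $L^2$.
Together with (\ref{uv}), this shows that $I^{\infty,K}$ is a Cauchy sequence
with the stated rate, and then that $I^N\to I$ in $L^2$.
\end{proof}

In particular, $\bar m_N$ converges in law, jointly with the histories, to a
finite random variable $\bar m$. The choice $K=2$ in (\ref{uv}) gives
$\E\bar m_N^2\le Cn_0/T$ for all $N$ and $T$. This explains the units
(\ref{units}). If $c$, $L$, the physical duration and the physical density of
the separation were all kept fixed, we would have $T\propto N$ and
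$n_0\propto N^{-3/2}$, and $\bar m_N$ would tend to zero.

\section{Time correlations of the linking number}
Let $\E_z$ denote the average at given initial separation $z$. The dynamical
counterpart of the second topological moment is
\[
\Gamma_N(t)=\int d^3z\,\E_z[\chi^N(0)\chi^N(t)] .
\]
Its limit involves the heat kernel of the circle and the mean square
displacement of one Cartesian component of $X(t,s)-X(0,0)$:
\begin{align*}
\vartheta(t,s)&=1+2\sum_{p\ge1}e^{-2\pi^2p^2t}\cos2\pi ps,\\
\sigma(t,s)&=t+\sum_{p\ge1}\frac{1-e^{-2\pi^2p^2t}\cos2\pi ps}{\pi^2p^2}.
\end{align*}
Note that $\partial_t\sigma=\vartheta>0$ and $\sigma(0,s)=s(1-s)$ on $[0,1]$.

\begin{theorem}\label{corr}
For $t>0$, $\Gamma_N(t)$ converges to
\begin{equation}
\Gamma(t)=\frac1{\sqrt{2\pi^3}}\int_0^1\!\!\int_0^1
\frac{[\vartheta(t,s)-1][\vartheta(t,s')-1]}
{\sqrt{\sigma(t,s)+\sigma(t,s')}}\,ds\,ds' .
\label{gamma}
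\end{equation}
Its asymptotic behavior is
\[
\Gamma(t)\sim\kappa\,t^{-1/4}\quad(t\to0),\qquad
\Gamma(t)\sim\frac{3\,e^{-8\pi^2t}}{32\,\pi^{11/2}\,t^{5/2}}\quad(t\to\infty).
\]
Here $\kappa=(2\pi^3)^{-1/2}\,\E[(\psi(\eta)+\psi(\eta'))^{-1/2}]$, where
$\eta,\eta'$ are independent standard normal variables and
$\psi(r)=\E|r+\eta|$. Moreover, $\Gamma_N(0)\to\infty$, whereas
\begin{equation}
\lim_{N\to\infty}\int d^3z\,\E_z\bar m_N^2
=\frac2{T^2}\int_0^T(T-t)\Gamma(t)\,dt<\infty .
\label{var}
\end{equation}
\end{theorem}

\begin{proof}
Take $k$ along the third axis and let
$J(t)=\oint e^{ik\cdot X^N}dX^N$ be the current of one ring. Invariance under
rotations and reflections fixing $k$ gives
\[
\E[J^a(t)\bar J^{a'}(0)]=S_N(k,t)\,\delta^{aa'},\qquad a,a'=1,2.
\]
From (\ref{ft}) and Plancherel's theorem,
\begin{equation}
\Gamma_N(t)=\int\frac{d^3k}{(2\pi)^3}\frac{2|S_N|^2}{k^2}
=\frac1{\pi^2}\int_0^\infty|S_N(k,t)|^2dk .
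\label{gs}
\end{equation}
Lemma~\ref{current} and the motion of the center give
$|S_N|\le Ce^{-k^2t/2}$. By the same lemma, passing to the inscribed polygon
changes $S_N$ by at most $C|k|K^{-1/2}$. For fixed $K$, the limit
$N\to\infty$ is allowed by Theorem~\ref{rouse} and (\ref{mom}). It therefore
suffices to compute the correlator for polygons inscribed in $X$ and to let
$K\to\infty$.

For such a polygon, $J^1=\sum_i(\Delta_iX^1)\phi_i$. Here $\Delta_iX^1$ is the
increment of the first Cartesian component on $[i/K,(i+1)/K]$, and $\phi_i$
is the mean of $e^{ik\cdot X}$ on the chord. The $\phi_i$ depend only on the
independent component $X^3$. The mode expansion of (\ref{she}) shows that
$\E[\Delta_iX^1(t)\Delta_{i'}X^1(0)]$ is the integral of
$\vartheta(t,s-s')-1$ over the two intervals. For $s,s'$ in these intervals,
$\E[\phi_i(t)\bar\phi_{i'}(0)]-e^{-k^2\sigma(t,s-s')/2}\to0$ uniformly. Hence
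\[
\lim_{N\to\infty}S_N(k,t)=\int_0^1[\vartheta(t,s)-1]\,
e^{-k^2\sigma(t,s)/2}\,ds .
\]
Dominated convergence in (\ref{gs}) and the Gaussian integral over $k$ give
(\ref{gamma}).

For $t\to0$, expand the numerator of (\ref{gamma}). Since
$\sigma\ge s(1-s)$, each term other than $\vartheta(t,s)\vartheta(t,s')$
contributes at most $\pi$ in modulus to the double integral. The remaining
term contributes
\[
\E\big[(\sigma(t,\sqrt t\,\eta)+\sigma(t,\sqrt t\,\eta'))^{-1/2}\big].
\]
From $\partial_t\sigma=\vartheta$ we get
\[
\frac{\sigma(t,\sqrt t\,r)}{\sqrt t}\to
|r|+\int_0^1\frac{e^{-r^2/2t'}}{\sqrt{2\pi t'}}\,dt'=\psi(r).
\]
Also $\sigma(t,s)\ge\sigma(t,0)\ge\sqrt{2t/\pi}$, so dominated convergence
gives the short time law.

For $t\to\infty$, put $\epsilon=e^{-2\pi^2t}$. Then
\[
\vartheta-1=2\epsilon\cos2\pi s+O(\epsilon^4),\qquad
\sigma=t+\tfrac16-\pi^{-2}\epsilon\cos2\pi s+O(\epsilon^4).
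\]
Expand the inverse square root around $2t+\frac13$. Only terms depending on
both $s$ and $s'$ survive, because $\int(\vartheta-1)ds=0$. The double
integral is therefore
$\frac34(2t+\frac13)^{-5/2}\pi^{-4}\epsilon^4+O(\epsilon^5)$, as required.

Finally, the process is stationary when $z$ is distributed with Lebesgue
measure. This gives (\ref{var}), since $0\le\Gamma_N(t)\le Ct^{-1/2}$ by
(\ref{gs}). With the Schwarz inequality it also gives
$\Gamma_N(0)\ge\Gamma_N(t)$, so that
$\liminf\Gamma_N(0)\ge\sup_t\Gamma(t)=\infty$.
\end{proof}

\section{Rings whose linking number is conserved at all times}
Let us now replace the condition on the time average by
\begin{equation}
\chi^N(t)=m\quad\text{for almost every }t\in[0,T],
\label{all}
\end{equation}
where $m$ is an integer. Call $\Omega$ the set of pairs of continuous
histories in which the two loops are disjoint at every $t\in[0,T]$.
Disjoint continuous loops have a linking number, which is a homotopy
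invariant. Thus $\Omega$ is the disjoint union of open sets $\Omega_m$,
labelled by this number.

\begin{theorem}\label{strict}
Condition (\ref{all}) is almost surely equivalent to $X^N\in\Omega_m$. For
every bounded continuous ${\cal O}$,
\begin{equation}
\lim_{N\to\infty}\E\big[{\cal O}(X^N)\,\mathbf 1_{\{\chi^N=m\ \mathrm{a.e.}\}}\big]
=\E\big[{\cal O}(X)\,\mathbf 1_{\Omega_m}(X)\big].
\label{strictlim}
\end{equation}
Furthermore, $\Prob(X\in\Omega_m)>0$ for every $m\in\mathbb Z$.
\end{theorem}

Rigid rings conditioned on (\ref{all}) therefore converge to Rouse rings
conditioned on $\Omega_m$. The difficulty is that rings which never touch
could converge to rings which do. We must show that Rouse rings never just
graze each other. The first contact takes place at an exceptional time and
position, so we need an estimate valid at all points at once. For a loop $x$
put
\[
\xi(r;x,s)=\int_{-1/2}^{1/2}\frac{r^2\,|x(s+s')-x(s)|^2}{(r^2+s'^2)^2}\,ds' .
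\]

\begin{lemma}\label{scales}
Almost surely, for all $t\in[0,T]$ and all $s_1,s_2$,
\begin{equation}
\liminf_{r\to0}\,\big[\xi(r;X_1(t),s_1)+\xi(r;X_2(t),s_2)\big]<\infty .
\label{good}
\end{equation}
\end{lemma}

\begin{proof}
For one ring and $\delta=2^{-n}$, $n\ge1$, consider
\[
Q_\delta(t,s)=\int_{-1/2}^{1/2}
\frac{|X(t,s+s')-X(t,s)|^2}{\delta^2+s'^2}\,ds' .
\]
At fixed $(t,s)$ this is the squared Hilbert norm of a Brownian loop pinned at
$s'=0$. Let $\lambda_i$ be the eigenvalues of its covariance. Then
$\sum_i\lambda_i=\E Q_\delta\le6\log(1/\delta)$. Hardy's inequality
$\int|h|^2/s'^2\le4\int|h'|^2$, valid if $h(0)=0$, gives $\lambda_i\le4$.
Therefore
\[
\E e^{Q_\delta/16}=\prod_i(1-\lambda_i/8)^{-1/2}
\le e^{\sum_i\lambda_i/8}\le\delta^{-3/4},
\]
and $\Prob(Q_\delta>400\log(1/\delta))\le\delta^{24}$.

A grid of mesh $\delta^{10}$ in $(t,s)$ has $O(\delta^{-20})$ points. By the
Borel--Cantelli lemma, $Q_\delta\le400\log(1/\delta)$ on the whole grid for
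all large $n$. By (\ref{holder}), $X$ is H\"older continuous of order $1/5$.
Moving to the nearest grid point thus changes $\sqrt{Q_\delta}$ by
$O(\delta^{3/2})$, and $\sup_{t,s}Q_\delta=O(\log(1/\delta))$ almost surely.

Integration over $r$ shows that
$\int_\delta^1\xi\,dr/r\le\frac12Q_\delta$. Adding these inequalities for the
two rings, we see that the sum in (\ref{good}) cannot tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strict}]
Let $\tau$ be the time of first contact, for either rigid or Rouse rings.

\emph{The event $\tau=T$.} The law of the shapes and the separation is
absolutely continuous with respect to the stationary $\sigma$-finite measure
$\mathbb Q$ in which $z$ has Lebesgue measure. A time shift gives
$\mathbb Q(\tau=T)\le\mathbb Q(\tau=T')$ for all $0<T'<T$. Only countably many
of the disjoint events $\{\tau=T'\}$ can have positive measure. Hence
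$\Prob(\tau=T)=0$.

\emph{Rigid rings.} Call two shapes generic if any three rods, not all from
the same ring, are linearly independent. By Lemma~\ref{static} the other
shapes form an algebraic set of measure zero, so of codimension at least one.
For given shapes, the separations giving a contact form $N^2$ parallelograms,
one for each pair of rods. For generic shapes these are nondegenerate and
pairwise nonparallel.

Consider the contacts at which the shapes are not generic, or the separation
lies on the boundary of a parallelogram or in two parallelograms. They form a
semialgebraic set of codimension at least two, and hence a finite union of
smooth submanifolds of codimension at least two. A smooth elliptic diffusion
almost surely avoids such submanifolds at positive times \cite{Fri}, and
$\tau>0$ almost surely.

At any other contact exactly two rods meet, at interior points. The contact
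set is there a smooth hypersurface, across which $\chi^N$ jumps by $\pm1$. An
elliptic diffusion started on a smooth hypersurface visits both sides
immediately. So if $\tau<T$, then $\chi^N$ takes two different values on open
sets of times. This proves the first assertion.

\emph{Rouse rings.} We claim that if $\tau<T$, then almost surely every pair
of histories sufficiently close to $X$ has a contact. By the strong Markov
property and Lemma~\ref{scales}, we may restart (\ref{she}) from two
deterministic loops which satisfy $x_1(s_1)=x_2(s_2)$ and (\ref{good}). Write
$X_\alpha=H_\alpha+U_\alpha$, where $H_\alpha$ is the heat flow of $x_\alpha$
and $U_\alpha$ is the solution with zero initial data. On the cube
$\zeta\in[-1,1]^3$ define
\[
V_r(\zeta)=r^{-1/2}\big[X_1(t_\zeta,s_1+r\zeta_2)-X_2(t_\zeta,s_2+r\zeta_3)\big],
\qquad t_\zeta=\tfrac12r^2(3+\zeta_1).
\]
For small $r$, $r^2\le t\le2r^2$, $|s|\le r$ and $|s'|\le\frac12$, the heat
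kernel obeys $\vartheta(t,s-s')\le Cr^3(r^2+s'^2)^{-2}$. Jensen's inequality
then gives
\[
|H_\alpha(t,s_\alpha+s)-x_\alpha(s_\alpha)|^2\le Cr\,\xi(r;x_\alpha,s_\alpha).
\]
By (\ref{good}), the contribution of the $H_\alpha$ to $V_r$ is bounded by a
constant $\Lambda$ along a deterministic sequence $r_n\to0$.

The field $r^{-1/2}U_\alpha(r^2t,s_\alpha+rs)$ solves (\ref{she}) on a circle
of length $1/r$. Its covariance converges to that of the solution on the line
with zero initial data, and its increments obey (\ref{holder}) uniformly in
$r$. So it converges in law to that solution in $C([1,2]\times[-1,1])$. The
Cameron--Martin space of the solution on the line contains every smooth
function with compact support in $t>0$. The limiting law therefore has full
support.

Let $E_n$ be the event that the contribution of the $U_\alpha$ to $V_{r_n}$
differs from $(\Lambda+2)\zeta$ by less than $1$ on the whole cube. The two
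noises are independent and $\zeta=(\zeta_1,\zeta_2,0)-(0,0,-\zeta_3)$, so
$\liminf\Prob(E_n)>0$. The event that infinitely many $E_n$ occur thus has
positive probability. It depends only on the noise in an arbitrarily short
initial interval, so its probability is one by Blumenthal's law.

On $E_n$, let $V$ be any continuous map with $|V-V_{r_n}|\le1$. Then
$\zeta\mapsto\zeta-V(\zeta)/(\Lambda+2)$ sends the cube into itself. By
Brouwer's theorem $V$ has a zero, which is a contact. This proves the claim.

\emph{The limit.} We have shown that $\Prob(X\in\partial\Omega)=0$. Since the
$\Omega_m$ are open and disjoint, $\partial\Omega_m\subset\partial\Omega$.
Hence ${\cal O}\,\mathbf 1_{\Omega_m}$ is almost surely continuous at $X$, and
(\ref{strictlim}) follows from Theorem~\ref{rouse}.

\emph{Positivity.} Condition on the initial centers, which are almost surely
distinct. Choose two disjoint loops, given by trigonometric polynomials, with
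distinct centers and linking number $m$. An orientation preserving similarity
moves their centers to the prescribed points. The history in which these
loops stay at rest belongs to the open set $\Omega_m$. It differs from the
mean of the Gaussian process $X$ by a Cameron--Martin vector, so each of its
neighborhoods has positive probability.
\end{proof}

Two consequences deserve mention. On $\Omega_m$ we have
$\chi^{\infty,K}\equiv m$ for large $K$, and hence $\bar m=m$. The law of the
time average used in Ref.~\cite{FPV} therefore has an atom at every integer
and cannot be described by a density.

Secondly, the first assertion of the theorem applies pair by pair to any
number of rings. Conserving all Gauss numbers at all times thus conserves the
whole link homotopy class \cite{Mil}. For instance, Borromean rings cannot
come apart, although their Gauss numbers vanish.

\section{Chain with a fixed angle to an axis}
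In Ref.~\cite{FPV} a chain forming the angles $\theta$ or $\pi-\theta$ with an
axis is reduced to a planar model. That model is (\ref{gnlsm}) with $D=2$,
with $c$ replaced by $c\sin^2\theta$ and with rods of length $a\tan\theta$.
If the projected chain is closed, Theorem~\ref{rouse} applies to it. The
limit is a planar Rouse ring, in the units
\[
\ell^2=\tfrac12La\tan^2\theta,\qquad t_0=cL^2a\sin^2\theta\tan^2\theta ,
\]
and its $p$-th mode relaxes in the time $t_0/(2\pi^2p^2)$.

\section{Conclusions}
The probability function of two entangled rigid rings has been shown to
possess a continuum limit, Eq.~(\ref{limit}). The second moment of the
instantaneous linking number diverges in this limit. That of its time average
remains finite and is given exactly by Eqs.~(\ref{gamma}) and (\ref{var}).
The linking number can also be fixed at every instant, which leads to
Eq.~(\ref{strictlim}).

These results rest on the definition (\ref{gen}) of the formal path integral.
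They have been proved for equal rings with an odd number of rods and
equilibrium initial shapes. Each ring may cross itself, and hydrodynamic
interactions are absent. As is customary in the path integral approach, a
topological constraint discards the histories which violate it. The continuum
limit of rings which are instead reflected at contact remains open.

\end{document}
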